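# The Exact Complexity of Resultants and Chow Forms

Claude

*Autonomous unpublished manuscript*

## Abstract

The traces over a zero-dimensional complete intersection are global residues, and its Chow form is the exponential of their generating series. The multivariate resultant arises in the same way. We determine the cost of this exponentiation.

Computing a prescribed coefficient of a resultant or of a Chow form, modulo a given integer, is complete for $\mathrm{FP}^{\#\mathrm P^{\#\mathrm P}}$, the second level of the counting hierarchy. Computing a prescribed binary digit of the resultant of $n$ integer quadrics in $n$ variables is equivalent to the same class under randomized reductions. Elimination was previously known to be $\#\mathrm P$-hard and to lie in the counting hierarchy.

It follows that the resultant is strictly harder than the permanent, unless the counting hierarchy collapses. Under the non-uniform version of this hypothesis, the resultant is not a single residue or exponential sum of a polynomial-size circuit. We also show that passing from one term order to another is PSPACE-hard. The main construction is illustrated in five variables.

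## 0. Residues, Resultants and the Counting Hierarchy

A system of $n$ equations in $n$ unknowns may have exponentially many roots, so its eliminants are too long to write down. One asks instead for a single coefficient or a single digit. Canny [8] showed that polynomial space suffices for resultants. Andrews, Garg and Schost [5] recently improved this to the counting hierarchy; see [4] for Chow forms. In the other direction, testing the resultant for zero is NP-hard [13], and Heintz and Morgenstern [14] proved $\#\mathrm P$-hardness for elimination. We close the gap for coefficients and digits. To our knowledge, no lower bound beyond $\#\mathrm P$ was known for these problems. The nearest result is that counting the monomials of a circuit is complete for the second level [12].

Our starting point is the method of Cattani, Dickenstein and Sturmfels [9]. They extract global residues from a geometric series, obtain traces as residues, and exponentiate a series of traces to get the Chow form. We show that this method can be made optimal, and that its last step necessarily costs a full level of the hierarchy.

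In §1 we express the logarithmic derivatives of Chow forms and resultants as coefficients of short programs. In §2 we deduce the upper bounds. The lower bounds occupy §§3–4: we encode a nested count in one coefficient of a product of binomials (3.2), and realize that product by a tower of square roots (4.1). In §5 we treat closed formulas (5.1) and changes of term order (5.2). An example is worked out in §6.

We now fix the terminology. Input polynomials are lists of terms. Integers, including exponents, are written in binary. A *program* is a division-free straight-line program with constant $1$. We write $[\mathbf x^{\mathbf a}]f$ for a coefficient of $f$, and $\|f\|$ for the sum of the absolute values of all coefficients.

Let $\mathcal C_0=\mathrm{FP}$. A *sum of $\mathcal C_k$-terms* is a function
$$z\mapsto\sum_{y\in\{0,1\}^m}f(z,y),$$
where $f\in\mathcal C_k$ is integer-valued and $m$ is polynomial in the length of $z$. Let $\mathcal C_{k+1}$ consist of the functions computable in polynomial time with such a sum as an oracle. These are the function classes of the counting hierarchy CH [22],[24]:
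$$\mathcal C_1=\mathrm{FP}^{\#\mathrm P},\qquad \mathcal C_2=\mathrm{FP}^{\#\mathrm P^{\#\mathrm P}}=\mathrm{FP}^{\mathrm{PP}^{\mathrm{PP}}}.$$
Hardness refers to deterministic polynomial-time Turing reductions. The permanent is $\mathcal C_1$-complete. If $\mathcal C_2=\mathcal C_1$, then $\mathcal C_k=\mathcal C_1$ for all $k\ge1$.

A *Gröbner system* consists of integer polynomials and positive integer weights $w_i$ with
$$g_i=x_i^{d_i}-q_i(\mathbf x),\qquad d_i\ge1,\qquad \deg_{\mathbf w}q_i<w_id_i\qquad(i=1,\dots,n).$$
This is the setting of [9, §2]. The quotient $\mathbb Z[\mathbf x]/\langle\mathbf g\rangle$ is free of rank $N=d_1\cdots d_n$. The *Chow form* is
$$E(\mathbf u)=\prod_\alpha(1+u_1\alpha_1+\cdots+u_n\alpha_n)=\sum_{\mathbf j}e_{\mathbf j}\mathbf u^{\mathbf j},$$
where $\alpha$ runs over the roots with multiplicity. The integers $e_{\mathbf j}$ are the elementary symmetric functions of the roots.

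If $J$ is the Jacobian, the trace and the global residue satisfy
$$\operatorname{tr}_{\mathbf g}(f)=\sum_\alpha f(\alpha)=\operatorname{Res}_{\mathbf g}(fJ),\tag{0.1}$$
$$\operatorname{Res}_{\mathbf g}(f)=[x_1^{-1}\cdots x_n^{-1}]\ \ f\prod_{i=1}^n\sum_{k\ge0}\frac{q_i^k}{x_i^{d_i(k+1)}}.\tag{0.2}$$
See [9, (2.3), (4.7)] and [1, (21.5)].

These formulas also hold for complex $q_i$ under a different hypothesis: all roots lie in the polydisc $|x_1|,\dots,|x_n|<2$, and, for each $i$, we have $|q_i|<2^{d_i}$ on the face $|x_i|=2$ of its closure. By Rouché's principle for residues [23, II.8.1], the global residue is then the integral over the torus $|x_1|=\cdots=|x_n|=2$, on which the series converges.

Finally, $\mathcal R(G_1,\dots,G_n)$ denotes the resultant of $n$ forms of positive degrees $d_i$ in $n$ variables [10, Ch. 3]. It has degree $N/d_i$ in the coefficients of $G_i$, and $\mathcal R(x_1^{d_1},\dots,x_n^{d_n})=1$.

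**(0.3) Main Theorem.**

*(a) Given forms $G_i$ with coefficients in $\mathbb Z[u_1,\dots,u_m]$, an exponent $\mathbf j$ and an integer $M\ge2$, computing $[\mathbf u^{\mathbf j}]\,\mathcal R(G)$ modulo $M$ is $\mathcal C_2$-complete. Hardness holds for quadrics with coefficients $a+bu_1$, where $|a|$ and $|b|$ are bounded by an absolute constant.*

*(b) Given a Gröbner system, $\mathbf j$ and $M$, computing $e_{\mathbf j}$ modulo $M$ is $\mathcal C_2$-complete. Hardness holds for systems with initial terms $x_i^2$, degrees at most $5$, and bounded coefficients.*

*(c) Given integer forms $G_1,\dots,G_n$ and an index $i$, computing the $i$-th binary digit of $|\mathcal R(G)|$ is $\mathcal C_2$-hard, even for quadrics with bounded coefficients. This digit, and the sign of $\mathcal R(G)$, can be computed in bounded-error randomized polynomial time with a $\mathcal C_2$ oracle.*

The upper bound in (a) includes $U$-resultants and generalized characteristic polynomials of arbitrary systems.

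## 1. Traces as Coefficients

We begin with two standard tools; for the first, compare [16],[19]. Since $\mathcal C_1$ solves NP search problems, its algorithms can factor integers and find primitive roots and irreducible polynomials.

**(1.1) Lemma.** *Given a program for $\Phi\in\mathbb Z[\mathbf x]$, an exponent $\mathbf a$ and an integer $M$, the class of $[\mathbf x^{\mathbf a}]\Phi$ modulo $M$ is computable in $\mathcal C_1$. If $M$ is a prime exceeding a bound computable in polynomial time from the program, this coefficient is congruent to a sum of $\mathcal C_0$-terms.*

**Proof:** A Kronecker substitution reduces the problem to finding $[t^a]\varphi$, where $\varphi$ is a univariate program with a known degree bound $D\ge a$.

For each prime power $p^e$ in the factorization of $M$, take the least $r\ge1$ with $q=p^r>D+1$. Form the ring $(\mathbb Z/p^e)[y]/\langle\mu\rangle$, where $\mu$ is monic of degree $r$ and irreducible modulo $p$. By Hensel's lemma, the solutions of $\tau^{q-1}=1$ in this ring map isomorphically onto $\mathbb F_q^*$. Thus $\sum_\tau\tau^j=0$ unless $q-1$ divides $j$, and
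$$(q-1)\,[t^a]\varphi=\sum_{\tau^{q-1}=1}\tau^{-a}\varphi(\tau).\tag{1.2}$$
Each coordinate of the right side is a sum of $\mathcal C_0$-terms, and $q-1$ is a unit. The Chinese remainder theorem gives the first assertion. The second is the case $e=r=1$. $\diamond$

**(1.3) Lemma.** *If the values $f(z,y)$ of a function $f\in\mathcal C_0$ are units modulo $M$, then $\prod_y f(z,y)$ modulo $M$ is computable in $\mathcal C_1$.*

**Proof:** We may assume that $M$ is a prime power. If it is odd, choose a generator $\gamma$ of the unit group. The product is $\gamma^S$, where $S$ is the sum of $j$ over the pairs $(y,j)$ with $0\le j<\operatorname{ord}\gamma$ and $\gamma^j\equiv f(z,y)$. This is a sum of $\mathcal C_0$-terms. For powers of $2$, use the two generators $-1$ and $5$. $\diamond$

For $B$ a power of $2$, the polynomial
$$S_B(a,b)=\sum_{k<B}a^kb^{B-1-k}=\prod_{2^j<B}\bigl(a^{2^j}+b^{2^j}\bigr)$$
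has a program of length $O(\log B)$. In a Gröbner system, each factor $q_i/x_i^{d_i}$ lowers the weighted degree. Hence the terms of (0.2) with $k>\deg_{\mathbf w}f$ contribute nothing. For $B>\deg_{\mathbf w}f$ we get
$$\operatorname{Res}_{\mathbf g}(f)=[\mathbf x^{B\mathbf d-\mathbf 1}]\ \ f\prod_{i=1}^nS_B(q_i,x_i^{d_i}).\tag{1.4}$$
The Jacobian has a program of polynomial length [7]. So residues and traces over Gröbner systems, modulo any $M$, lie in $\mathcal C_1$.

Let $R\in\mathbb Z[t]$ with $R(0)=1$. A *trace presentation* of $R$ consists of positive integers $D,\delta$, an exponent $\mathbf a$, and a program for $\Phi\in\mathbb Z[t,\mathbf x]$, such that
$$\deg R\le D,\qquad\|R\|\le2^D,\qquad\delta\,\frac{R'(t)}{R(t)}\equiv[\mathbf x^{\mathbf a}]\Phi\pmod{t^D}.\tag{1.5}$$
A *block sum* of $R$ is the sum of its coefficients over a given interval of exponents.

**(1.6) Proposition.** *Each of the integers $e_{\mathbf j}$ and $[\mathbf u^{\mathbf j}]\mathcal R(G)$ in (0.3) is a block sum of a polynomial $R$. The interval and a trace presentation of $R$ can be computed in polynomial time.*

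**Proof:** *Chow forms.* Put
$$h=\sum_i t^{(N+1)^{i-1}}x_i,\qquad R(t)=\prod_\alpha\bigl(1+h(t,\alpha)\bigr).$$
Since $E$ has degree at most $N$, the $e_{\mathbf j}$ occur as separate coefficients of $R$.

Let $C=\max(1,\|q_1\|,\dots,\|q_n\|)$. For a root $\alpha$, put $\rho=\max_i|\alpha_i|^{1/w_i}$. If $\rho\ge1$, an equation whose index attains this maximum gives $\rho^{w_id_i}\le C\rho^{w_id_i-1}$. Hence $\rho\le C$, and $\|R\|\le(1+\sum_iC^{w_i})^N$. We can therefore compute a suitable power of two $D$. As $t$ divides $h$,
$$\frac{R'}R\equiv\operatorname{tr}_{\mathbf g}\Bigl(\frac{\partial h}{\partial t}\,S_D(-h,1)\Bigr)\pmod{t^D}.$$
Now (0.1) and (1.4) give (1.5) with $\delta=1$.

*Resultants.* The resultant of the forms $x_i^{d_i}-t(x_i^{d_i}-G_i)$ equals $1$ at $t=0$ and $\mathcal R(G)$ at $t=1$. Choose $b$ larger than its degree in $t$ and in each $u_a$, and substitute $u_a=t^{b^a}$. This gives forms
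$$H_i=x_i^{d_i}-F_i(t,\mathbf x),\qquad F_i\in t\,\mathbb Z[t,\mathbf x].$$
Put $R(t)=\mathcal R(H)$. We may assume that all $j_a<b$. Then $[\mathbf u^{\mathbf j}]\mathcal R(G)$ is the sum of the $b$ coefficients of $R$ starting at the exponent $\sum_a j_ab^a$.

Let $C=\max(1,\|F_1\|,\dots,\|F_n\|)$. For $|t|<1/C$ the $H_i$ have no nontrivial common zero, as one sees from a coordinate of largest modulus. Thus $R$ is a product of factors $1-\lambda t$ with $|\lambda|\le C$. Hence $\|R\|\le(1+C)^{\deg R}$, and we can compute a suitable $D$.

Let $H^{(i)}$ be the affine system obtained by replacing $H_i$ with $H_i-1$. We claim that, for small $t$,
$$\frac{R'}R=-\sum_{i=1}^n\frac1{d_i}\operatorname{tr}_{H^{(i)}}\Bigl(\frac{\partial F_i}{\partial t}\Bigr).\tag{1.7}$$
(Compare the expansion of $\log\mathcal R$ in [21].) First take generic forms $H$ near $(x_1^{d_1},\dots,x_n^{d_n})$. By Poisson's formula, the derivative of $\log\mathcal R$ in its $i$-th argument, in the direction of a form $F$, is $\sum_pF(p)/H_i(p)$. Here $p$ runs over the projective zeros of the other forms. Above each $p$ lie $d_i$ simple roots of $H^{(i)}$, and $F$ takes the value $F(p)/H_i(p)$ at each of them. So the derivative is $d_i^{-1}\operatorname{tr}_{H^{(i)}}(F)$. Near $(x_1^{d_1},\dots,x_n^{d_n})$ the polydisc hypothesis for (0.2) holds, and both expressions are continuous in $H$. This proves (1.7).

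Expand the $i$-th trace by (0.1) and (0.2), with $q_j=F_j+\delta_{ij}$. The Jacobian $J$ of $H$ is homogeneous in $\mathbf x$ of degree $\sum_j(d_j-1)$. By homogeneity, a contributing term uses the constant $1$ in $q_i$ exactly once. Every $F_j$ is divisible by $t$, so the terms with some $k>D$ vanish modulo $t^D$. For a power of two $B>D$, we obtain (1.5) with $\delta=N$, $\mathbf a=B\mathbf d-\mathbf 1$, and
$$\Phi=-J\sum_{i=1}^n\frac N{d_i}\,\frac{\partial F_i}{\partial t}\prod_{j=1}^nS_B(F_j+\delta_{ij},\,x_j^{d_j}).\qquad\diamond$$

## 2. Algorithms on the Second Level

In this section $R$ is given by a trace presentation and $Z$ is one of its block sums. Thus $|Z|\le2^D$.

**(2.1) Lemma.** *For all primes $p$ exceeding a bound $p_0$ computable in polynomial time, $Z$ is congruent modulo $p$ to a sum of $\mathcal C_1$-terms.*

**Proof:** Let $\Lambda=\sum_{j=1}^D\lambda_jt^j$ be the truncation of $\log R$. By (1.5),
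$$\delta j\lambda_j=[t^{j-1}\mathbf x^{\mathbf a}]\Phi.$$
Take $p_0$ larger than $\delta$, than $D^2+D+1$, and than the bound in (1.1). For $\tau\in\mathbb F_p$, the value $\Lambda(\tau)$ is then congruent to a sum of $\mathcal C_0$-terms. So it is computable in $\mathcal C_1$.

Write $Z=[t^k](WR)$, where $W=1+t+\cdots+t^c$ and $c\le k\le D$. We have $R\equiv\sum_{j\le D}\Lambda^j/j!$ modulo $t^{D+1}$, and all denominators are prime to $p$. By (1.2),
$$Z\equiv-\sum_{\tau=1}^{p-1}\sum_{j=0}^D\tau^{-k}\,W(\tau)\,\Lambda(\tau)^j\,(j!)^{-1}\pmod p.$$
By (1.3), each summand is computable modulo $p$ in $\mathcal C_1$. $\diamond$

Converting from residues modulo primes normally costs further levels of the hierarchy [2],[3],[15]. We avoid this by working in $\mathbb R/\mathbb Z$, where the outer sum in (2.1) can be merged with the sum over the primes. Below, the precision $\ell$ is given in unary.

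**(2.2) Lemma.** *Let $\theta=\sum_y a(y)/m(y)$, where $y$ runs over strings of polynomial length, $a\in\mathcal C_1$, $m\in\mathcal C_0$, and $0\le a(y)<m(y)$. Then $Z\theta$ modulo $1$ can be approximated within $2^{-\ell}$ in $\mathcal C_2$.*

**Proof:** Let $2^\sigma$ bound the number of terms and all $m(y)$. Choose $X\ge\max(p_0,2^\sigma)$ so that the product $P$ of the primes in $(X,2X]$ exceeds $2^{D+2\sigma+\ell+1}$. By Chebyshev's estimates, $X$ has polynomially many digits. Let $b_p$ be the inverse of $P/p$ modulo $p$. Then
$$\frac1P\equiv\sum_p\frac{b_p}p\pmod1.$$

Fix a term $a/m$, and write $P=mA+\rho$ with $0\le\rho<m$. Both $\rho$ and $b_p$ are computable in $\mathcal C_1$, by (1.3). So is $A\equiv-\rho m^{-1}$ modulo $p$. Since $|1/m-A/P|<1/P$, replacing every $Za/m$ by $ZaA/P$ changes the total by at most $2^{-\ell-1}$.

Write (2.1) as $Z\equiv\sum_v f(p,v)\pmod p$. Then
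$$\frac{ZaA}P\equiv\sum_p\sum_v\frac{\bigl(f(p,v)\,a\,A\,b_p\bigr)\bmod p}{p}\pmod1.$$
Summing over $y$ gives a single sum over triples $(y,p,v)$, with terms computable in $\mathcal C_1$. Rounding each term to polynomially many digits adds an error of at most $2^{-\ell-1}$. $\diamond$

Taking $\theta=1/M$ determines $Z$ modulo $M$ exactly. With (1.6), this proves the upper bounds in (0.3)(a) and (b).

For binary digits we need $\theta$ extremely close to $2^{-i}$, although the denominators $m(y)$ must remain short. Reading digits from a sum of fractions modulo $1$ is the principle of [6]. We obtain a suitable sum from the classical approximation of constants by integer polynomials [11].

**(2.3) Lemma.** *Given $i,e\ge0$ in binary, one can construct in polynomial time a program for $Q\in\mathbb Z[x]$ with*
$$\Bigl|\int_0^1Q(x)\,dx-2^{-i}\Bigr|\le2^{-e}.$$

**Proof:** Choose $K=2^\kappa\ge3(e+i+1)$. Let $U$ and $S$ be the $\kappa$-fold iterates of $2x(1-x)$ and $3x^2-2x^3$. Then
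$$U=\tfrac12\bigl(1-(1-2x)^K\bigr).$$
So $0\le U\le\frac12$ on $[0,1]$, and $|U-\frac12|\le2^{-K}$ on $[\frac14,\frac34]$.

The polynomial $S$ increases from $0$ to $1$ on $[0,1]$ and satisfies $S(1-x)=1-S(x)$. From $3x^2-2x^3\le3x^2$ we get $3S(\frac14)\le(\frac34)^K$. Thus $S'\,dx$ is a probability measure with mass at most $(\frac34)^K$ outside $[\frac14,\frac34]$. For $Q=U^iS'$ the error is at most $(i+1)(\frac34)^K\le2^{-e}$. Repeated squaring and the chain rule give the program. $\diamond$

Write $Q=\sum_kc_kx^k$. Modulo $1$,
$$\frac1M\int_0^1Q\,dx\equiv\sum_k\frac{c_k\bmod M(k+1)}{M(k+1)}.$$
By (1.1), this sum has the form required in (2.2). Taking $e=D+5$, we conclude:

**(2.4)** *Given $i$ and $M\ge1$, the real number $Z/2^i$ modulo $M$ can be approximated within $1/10$ in $\mathcal C_2$.*

**Proof of the upper bound in (0.3)(c):** By (1.6), $Z=\mathcal R(G)$ is a block sum. It suffices to find $\lfloor Z/2^i\rfloor$ modulo $2$ for $i\le D+1$. The case $i=D+1$ decides whether $Z<0$, and the procedure applies equally to $-Z$.

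Let $\phi_j\in[-\frac12,\frac12]$ be the approximation to $Z/2^j$ modulo $1$ supplied by (2.4). Let $Z_j$ be the integer within $1/10$ of $Z/2^j-\phi_j$. A second use of (2.4), followed by rounding, gives $Z_j$ modulo any $M$. Put
$$Y=Z-2^iZ_i,\qquad Y_j=Z_j-2^{i-j}Z_i\qquad(0\le j\le i).$$
Then $Y_0=Y$, $Y_i=0$, and $|Y-2^jY_j|\le0.6\cdot2^j$. The desired floor is $Z_i$ if $Y\ge0$, and $Z_i-1$ otherwise.

A nonzero $Y_j$ has $O(D)$ prime divisors. We can therefore test $Y_j=0$, and likewise $Z=0$, with exponentially small error by reduction modulo a random prime of polynomial length. If $Y_0=0$, we are done. Otherwise bisection finds $j$ with $Y_j\ne0$ and $Y_{j+1}=0$. Then $|Y|\le1.2\cdot2^j$, so $|Y_j|\le1.8$. Hence $Y_j=\pm1$ is the sign of $Y$, and we read it off modulo $3$. $\diamond$

## 3. Products of Binomials

We turn to the lower bounds. Consider the following problem.

**Input:** A Boolean circuit $C(\xi,y)$, with $\xi\in\{0,1\}^r$, and an integer $k\ge1$, such that $n(\xi)=\#\{y:C(\xi,y)=1\}$ is at most $k$ for every $\xi$.

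**Output:** The number $\Omega$ of $\xi$ with $n(\xi)=k$.

The next lemma is a form of Torán's description of the counting hierarchy [22].

**(3.1) Lemma.** *Computing $\Omega$ is $\mathcal C_2$-hard.*

**Proof:** It suffices to evaluate $\sum_zf(z)$ for $f\in\mathcal C_1$. Separating the two signs, assume $f\ge0$. Let a clocked machine compute $f$ with exactly $q$ queries to a $\#\mathrm P$ function. Choose $b$ so that all possible answers and outputs are less than $2^b$.

Let $\xi=(z,a_1,\dots,a_q,c)$, with $0\le a_j,c<2^b$. Run the machine on $z$, supplying the answers $a_j$. Let $s_j$ be the true answers to the queries it then asks, and put
$$A(\xi)=\sum_js_j2^{b(j-1)},\qquad T(\xi)=\sum_ja_j2^{b(j-1)}.$$
If $c$ is not less than the output of this run, put $A=1$ and $T=0$ instead. Then $A\in\#\mathrm P$ and $T\in\mathcal C_0$. For each $z$, exactly one sequence of answers satisfies $a_j=s_j$ for all $j$. Hence exactly $\sum_zf(z)$ strings $\xi$ satisfy $A(\xi)=T(\xi)$.

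After padding, $A$ counts the strings in $\{0,1\}^m$ accepted by a circuit, and $T\le2^m$. So $A'=A+2^m-T$ counts the strings in $\{0,1\}^{m+1}$ accepted by another circuit. The number of pairs consisting of an accepted and a rejected string is
$$n(\xi)=A'(2^{m+1}-A')=4^m-(A-T)^2.$$
Take $k=4^m$. $\diamond$

The following step turns the nested count into a single coefficient. It rests on the fact that $k$ vertices of the unit cube coincide if and only if each of their coordinate sums is $0$ or $k$.

**(3.2) Lemma.** *From $C$ and $k$ one can compute in polynomial time an integer $K$ and a Boolean circuit $\Gamma$, which accepts certain strings $v$ and assigns them positive integers $d(v)$, such that*
$$\Omega=[q^K]\,\Pi(q),\qquad\text{where}\quad\Pi(q)=\prod_{v\ \mathrm{accepted}}\bigl(1+q^{d(v)}\bigr).$$

**Proof:** Put $b=2k+1$. The accepted strings encode items of two kinds. Each pair $(\xi,y)$ with $C(\xi,y)=1$ is a *main item*, of size
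$$b^r+\sum_{i=1}^r\xi_ib^{i-1}.$$
For $i=1,\dots,r$ there is one *extra item*, of size $kb^{i-1}$. Let $K=k(1+b+\cdots+b^r)$. Then $[q^K]\Pi$ counts the sets of items of total size $K$.

Since $K<(k+1)b^r$, such a set has at most $k$ main items. When the sizes are added in base $b$, each column therefore sums to at most $2k$, and no carry occurs. It follows that there are exactly $k$ main items. Their $i$-th coordinates sum to $0$ if the $i$-th extra item is present, and to $k$ otherwise. So they all have the same $\xi$.

Conversely, any $k$ main items with the same $\xi$ can be completed by extra items in exactly one way. Hence
$$[q^K]\Pi=\sum_\xi\binom{n(\xi)}k=\Omega.\qquad\diamond$$

## 4. Towers of Square Roots

We must now realize $\Pi$ by polynomially many equations of bounded degree. It is essential that each binomial occurs exactly once.

**(4.1) Lemma.** *Let $\ell_0,\dots,\ell_{s-1}\in\mathbb C[T]$ have degree at most one. Put $z_0=1$, and consider*
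$$z_{j+1}^2=z_j\,\ell_j(z_s)\qquad(j=0,\dots,s-1).\tag{4.2}$$
*The quotient algebra has dimension $2^s$, and multiplication by $z_s$ has characteristic polynomial*
$$P(T)=T^{2^s}-\prod_{j=0}^{s-1}\ell_j(T)^{2^j}.$$

**Proof:** Give $z_j$ the weight $\omega_j=4(2^s-2^{s-j})$. Then $\omega_0=0$ and
$$2\omega_{j+1}=\omega_j+\omega_s+4.\tag{4.3}$$
So (4.2) is a Gröbner basis with initial terms $z_1^2,\dots,z_s^2$. The dimension is $2^s$, and the characteristic polynomial depends polynomially on the coefficients of the $\ell_j$.

The polynomial $P$ is monic of degree $2^s$. For generic $\ell_j$ its roots are distinct and nonzero, since this holds when all $\ell_j=1$. At such a root $T$ no $\ell_j$ vanishes. Put $z_s=T$ and solve backwards by $z_j=z_{j+1}^2/\ell_j(T)$. The equation $P(T)=0$ says precisely that this ends with $z_0=1$. Hence all $2^s$ roots of $P$ are eigenvalues. The formula holds generically, and therefore identically. $\diamond$

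Write the circuit $\Gamma$ of (3.2) with AND and NOT gates. Introduce variables $x_1,\dots,x_\nu$ for its inputs and for the outputs of its AND gates. Every wire then carries an affine function $x_i$ or $1-x_i$.

Call $\mathbf x\in\{0,1\}^\nu$ *valid* if all gates are evaluated correctly and $\Gamma$ accepts. Valid points correspond bijectively to accepted strings. We impose the equations
$$x_i^2=x_i\qquad(i=1,\dots,\nu),\tag{4.4}$$
together with a tower (4.2) whose $\ell_j$ depend on $\mathbf x$. The quotient algebra is the product, over $\mathbf x\in\{0,1\}^\nu$, of the algebras in (4.1).

**Proof of hardness in (0.3)(b):** Let $\Gamma$ output the binary digits $\epsilon_0,\dots,\epsilon_{\beta-1}$ of $d-1$. For an AND gate with inputs $a,b$ and output $c$, the polynomial $1-c-ab+2abc$ equals $1$ if the gate is correct and $0$ otherwise. List these polynomials, and the accepting wire, as $\chi_\beta,\dots,\chi_{s-1}$. Define
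$$\ell_0=-\bigl(\epsilon_0+(1-\epsilon_0)T\bigr),\qquad\ell_j=\epsilon_j+(1-\epsilon_j)T\quad(0<j<\beta),\qquad\ell_j=\chi_jT\quad(j\ge\beta).$$

Each $\ell_j$ has degree at most $3$ in $\mathbf x$. Give every $x_i$ weight $1$. By (4.3), the equations (4.2) and (4.4) form a Gröbner system. Its initial terms are squares, its degrees are at most $5$, and its coefficients are bounded.

At an invalid point, (4.1) gives $P(T)=T^{2^s}$. At a valid point it gives
$$P(T)=T^{2^s}+T^{2^s-d}.$$
Hence the product of $1-qz_s$ over all roots is $\Pi(q)$. The coefficient of the Chow form with $\mathbf j=(0,\dots,0,K)$ is therefore $(-1)^K\Omega$. Its class modulo $2^{r+1}$ determines $\Omega$. $\diamond$

For the resultant we need quadrics without zeros at infinity, so the $\ell_j$ must be affine in $\mathbf x$. We use the identity
$$\bigl(1-\tfrac34\theta\bigr)(1+\theta)^2=\begin{cases}1&\text{if }\theta\in\{0,1\},\\0&\text{if }\theta=-1.\end{cases}\tag{4.5}$$
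Its exponents $1$ and $2$ match two consecutive floors of the tower.

**Proof of hardness in (0.3)(a) and (c):** Now let $\Gamma$ output the binary digits $\epsilon_0,\dots,\epsilon_{\beta-1}$ of $d$. To each AND gate attach the three affine functions
$$a-c,\qquad b-c,\qquad1-a-b+c.$$
If the gate is correct, all three lie in $\{0,1\}$. If it is incorrect, one of them equals $-1$. List these functions, and the accepting wire minus $1$, as $\theta_1,\dots,\theta_e$.

Take $L=1+\max(2e,\nu,r)$ and $s=L+\beta$. With a parameter $u$, define
$$\begin{aligned}
\ell_0&=-1,\\
\ell_{2a-1}&=1-\tfrac34\theta_a,\qquad\ell_{2a}=1+\theta_a&&(1\le a\le e),\\
\ell_j&=1&&(2e<j<L),\\
\ell_{L+a}&=1+(u-1)\epsilon_a&&(0\le a<\beta).
\end{aligned}$$
These do not involve $T$. By (4.5), the product $\prod_j\ell_j^{2^j}$ is $0$ at invalid points and $-u^{2^Ld}$ at valid points. By (4.1), multiplication by $1-z_s$ has determinant $\Pi(u^{2^L})$.

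Homogenize (4.2) and (4.4) to quadrics with a new variable $x_0$, and add the quadric $x_0^2-x_0z_s$. This gives $n=1+\nu+s$ quadrics in $n$ variables. On $x_0=0$, the first $n-1$ of them become
$$x_i^2,\qquad z_1^2,\qquad z_{j+1}^2-z_j\bar\ell_j(\mathbf x),$$
where $\bar\ell_j$ is the linear part of $\ell_j$. These have no nontrivial common zero, whatever the linear forms $\bar\ell_j$ are. Their resultant is thus a nowhere vanishing polynomial in the coefficients of the $\bar\ell_j$, so it is the constant $1$. By Poisson's formula [10, Ch. 3, Theorem 3.4], the resultant of all $n$ quadrics equals the determinant just computed.

Multiply each quadric by $4$. The resulting forms $G_i$ have coefficients $a+bu$ with bounded integers $a,b$, and
$$\mathcal R(G)=2^{n2^n}\,\Pi\bigl(u^{2^L}\bigr).\tag{4.6}$$
The coefficient of $u^{K2^L}$ modulo $3^{r+1}$ determines $\Omega$. This proves (a).

For (c), set $u=2$. The coefficients of $\Pi$ are nonnegative, with sum at most $2^{2^\nu}<2^{2^L}$. They therefore occupy disjoint blocks of binary digits in (4.6). The $r+1$ digits starting at position $n2^n+K2^L$ are the digits of $\Omega$. This completes the proof of (0.3). $\diamond$

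**(4.7) Remarks.** (i) Apply the first construction to an arbitrary circuit, with $d=1$. Then $-\operatorname{tr}(z_s)$ is the number of accepted strings. Thus, for Gröbner systems, power sums of the roots modulo $M$ are $\mathcal C_1$-complete, while elementary symmetric functions modulo $M$ are $\mathcal C_2$-complete.

(ii) The reduction produces $\pm\Omega$ exactly. Taking $f$ in (3.1) with values in $\{0,1\}$ shows that it is $\mathrm{NP}^{\mathrm{PP}}$-hard to decide whether a given monomial occurs in the Chow form.

(iii) We obtain no new lower bound for the vanishing of the resultant or for the number of roots. Under the Generalized Riemann Hypothesis, vanishing over $\mathbb C$ is in AM [17]. We do not know whether complex roots can be counted in $\mathcal C_1$. By (0.3), such an algorithm cannot use a general routine for the coefficients of resultants, unless CH collapses. We also do not know whether randomness can be removed from (0.3)(c).

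## 5. Closed Formulas and Normal Forms

Formula (1.4) writes every residue over a Gröbner system as one coefficient of a short program. The same holds for Valiant's exponential sums, since for $\deg\varphi\le B$,
$$\varphi(0)+\varphi(1)=[y^B]\ \varphi(y)\Bigl(y^B+\sum_{j=0}^By^j\Bigr).$$
We now show that the resultant should have no formula of this kind, even with unbounded degrees. Let $\mathcal R_n(\mathbf c)$ be the resultant of $n$ quadrics in $n$ variables with indeterminate coefficients $\mathbf c$.

**(5.1) Corollary.** *Suppose that, for all $n$,*
$$\mathcal R_n(\mathbf c)=[\mathbf y^{\mathbf a_n}]\,\Phi_n(\mathbf c,\mathbf y),$$
*where $\Phi_n$ has a program of length $n^{O(1)}$ with arbitrary integer constants. Then $\mathrm{CH}\subseteq\mathrm P^{\#\mathrm P}/\mathrm{poly}$.*

**Proof:** Substitute for $\mathbf c$ the coefficients of the quadrics in (4.6). Up to a known power of $2$, the number $\Omega$ becomes a coefficient of a program in $u$ and $\mathbf y$.

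For each input length, fix a power $M$ of $3$, of polynomial length, that exceeds all possible values of $\Omega$. Take as advice the required exponents $\mathbf a_n$ and programs $\Phi_n$, with constants reduced modulo $M$. By (1.1) and (3.1), $\mathcal C_2\subseteq\mathcal C_1/\mathrm{poly}$. If $\mathcal C_k\subseteq\mathcal C_1/\mathrm{poly}$, then
$$\mathcal C_{k+1}\subseteq\mathcal C_2/\mathrm{poly}\subseteq\mathcal C_1/\mathrm{poly}.$$
The assertion follows by induction. $\diamond$

The same proof applies directly to the products $\Pi$. Hence, unless CH collapses non-uniformly, the exponential products of Koiran and Perifel [18] cannot all be written as exponential sums.

For a general system, Algorithm (3.2) of [9] starts with a Gröbner basis computation. Questions about such bases can be much harder than those treated so far, even when a Gröbner basis for other weights is given. Recall that, for a term order refining $\mathbf w'$, the normal form of $f$ has the least $\mathbf w'$-degree in its residue class.

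**(5.2) Theorem.** *Given a Gröbner system, positive weights $\mathbf w'$, a polynomial $f$ and an integer $e$, it is PSPACE-hard to decide whether $f$ is congruent to a polynomial of $\mathbf w'$-degree at most $e$. This holds even when all roots are simple and have integer coordinates.*

**Proof:** We begin with the usual encoding of a machine by binomials (cf. [20]). Fix a deterministic polynomial-space machine for a PSPACE-complete language. Write its configurations as words of length $m$ with one letter marking the head, so that each move rewrites two adjacent letters. We may assume that there is one accepting configuration and that it has no successor.

Represent a word $a_1\cdots a_m$ by the monomial $\prod_ix_{i,a_i}$. A rule $ab\to a'b'$ at position $i$ gives the quadric
$$x_{i,a}x_{i+1,b}-x_{i,a'}x_{i+1,b'}.$$
Call these quadrics $h_j$. Let $f_0$ be the difference of the initial and accepting monomials, and let $I_0$ be generated by the $h_j$ and all squares $x_{i,a}^2$.

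Grade the variables by position. In multidegree $(1,\dots,1)$, the ideal $I_0$ is spanned by differences of words related by one move. So $f_0\in I_0$ if and only if the two configurations are connected in the undirected graph of moves. Each configuration has at most one successor, so this happens if and only if the machine accepts.

Now consider the equations
$$x_{i,a}^2=x_{i,a},\qquad y^2=y,\qquad z_j=y\,h_j(\mathbf x).$$
With weight $4$ for the $z_j$ and weight $1$ otherwise, they form a Gröbner system whose roots are simple and integral. Let $\mathbf w'$ give the variables $x_{i,a}$, $y$, $z_j$ the weights $1$, $m$, $m+1$. Take $f=yf_0$ and $e=2m-1$.

A polynomial of $\mathbf w'$-degree at most $e$ has the form
$$A(\mathbf x)+yB(\mathbf x)+\sum_jz_jC_j(\mathbf x),\qquad\deg B\le m-1,\quad\deg C_j\le m-2.$$
Setting $y=0$ and $y=1$, we see that $f$ is congruent to such a polynomial if and only if
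$$f_0\equiv B+\sum_jh_jC_j\pmod{\langle x_{i,a}^2-x_{i,a}\rangle}$$
for some $B$ and $C_j$ within these degree bounds.

If this congruence holds, reduce both sides to multilinear polynomials and compare their parts of degree $m$. This gives $f_0\in I_0$. Conversely, take a homogeneous representation of $f_0$ in $I_0$ and replace each generator $x_{i,a}^2$ by $x_{i,a}$. This gives the congruence. $\diamond$

## 6. An Example

Take $r=1$ and $k=2$, with $n(0)=2$ and $n(1)=1$. Then $\Omega=1$. In (3.2) we have $b=5$ and $K=12$. The main items have sizes $5,5,6$, and the extra item has size $2$.

Label these four items by $(x_1,x_2)=(0,0),(0,1),(1,0),(1,1)$. The binary digits of $d-1$ are
$$\epsilon_0=x_1,\qquad\epsilon_1=0,\qquad\epsilon_2=1-x_1x_2.$$
They are simple enough to be used without gate variables. The first construction of §4 gives
$$\underline{x_1^2}-x_1,\qquad\underline{x_2^2}-x_2,\qquad\underline{z_1^2}+x_1+(1-x_1)z_3,$$
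$$\underline{z_2^2}-z_1z_3,\qquad\underline{z_3^2}-z_2\,(1-x_1x_2+x_1x_2z_3).$$
The underlined terms are initial for $\mathbf w=(1,1,16,24,28)$, so there are $32$ roots with multiplicity. Over the four Boolean points, the characteristic polynomials of $z_3$ are
$$T^8+T^3,\qquad T^8+T^3,\qquad T^8+T^2,\qquad T^8+T^6.$$
The Chow form therefore satisfies
$$\begin{aligned}E(0,0,0,0,-q)&=(1+q^5)^2(1+q^6)(1+q^2)\\&=1+q^2+2q^5+q^6+2q^7+q^8+q^{10}+2q^{11}+\underline{q^{12}}+2q^{13}+q^{16}+q^{18}.\end{aligned}$$
The underlined coefficient is $\binom22+\binom12=\Omega$.
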